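\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\def\eqn#1{eq.~(\ref{#1})}
\def\NeqFour{\mathcal{N}=4}
\def\tree{{\rm tree}}
\def\R{{\cal R}}
\def\J{{\cal J}}

\begin{document}

\title{The Seven-Loop Ultraviolet Divergence of Planar $\NeqFour$ Super-Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from its standard dual conformal integrand, we show that the
planar seven-loop four-point amplitude of $\NeqFour$ super-Yang-Mills
theory is ultraviolet divergent in $D=34/7$. The finiteness bound
$D<4+6/L$ is therefore saturated at $L=7$, one order beyond previous
results. At any loop order, we obtain the leading vacuum integrand from
the four-point correlator with two fewer loops. At seven loops we reduce
it to ten vacuum integrals and prove analytically that they do not
cancel. The same method gives a short analytic proof of the six-loop
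divergence in $D=5$, which had been established numerically.
\end{abstract}

\maketitle

On-shell methods and hidden symmetries have made the loop integrands of
$\NeqFour$ super-Yang-Mills (sYM) theory accessible at very high orders.
The four-point integrand is known with full color dependence through six
loops~\cite{FiveLoop,SixLoopNP}. In the planar limit it can be read off
from a correlation function~\cite{Hidden,EHKS}, which has been
constructed through twelve loops~\cite{BHT,Cusp,Twelve} and, under
further assumptions, at thirteen~\cite{Thirteen}. Much less is known
after integration, even about the leading ultraviolet (UV) behavior,
which is the subject of this Letter.

At $L\ge2$ loops the theory has no UV divergences
for~\cite{BDDPR,HoweStelle}
\begin{equation}
D<4+\frac{6}{L}\,.
\label{Bound}
\end{equation}
Whether a divergence always appears in the critical dimension $D=4+6/L$
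is a long-standing question. Ref.~\cite{FiveLoop} found one at five
loops, including subleading color, and wrote it as a sum of three
positive vacuum integrals. Ref.~\cite{SixLoop} found one in the planar
amplitude at six loops. There the vacuum integrals enter with both signs,
and a large numerical computation was needed to exclude a cancellation.
For $L\ge7$ we know only of the empirical extrapolation given in the same
paper.

Here we compute the planar seven-loop divergence and prove that it is
nonzero. We make one assumption about the integrand: as in
ref.~\cite{SixLoop}, we use the dual conformal expression, written in
terms of Lorentz products, in $D$ dimensions. The integrand is known to
remain dual conformal in higher dimensions~\cite{HigherD}, and through
seven loops no combination of planar correlator graphs vanishes in four
dimensions~\cite{TenD}. We have not evaluated $D$-dimensional unitarity
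cuts. All steps after this input are analytic.

In Euclidean dual coordinates, with $x_{i,i+1}^2=0$, $x_{13}^2=-s$ and
$x_{24}^2=-t$, the planar color-ordered amplitude is
\begin{equation}
A_4^{(L)}=A_4^\tree\,\frac{(-g^2N_c)^L}{L!}
\int\prod_{j=5}^{L+4}\frac{d^Dx_j}{(2\pi)^D}\;I^{(L)}\,.
\end{equation}
The correlator integrand $f^{(\ell)}$ is a symmetric function of $\ell+4$
points~\cite{Hidden,EHKS},
\begin{equation}
f^{(\ell)}=\sum_G\frac{c_G}{|{\rm Aut}\,G|}\sum_{{\cal S}_{\ell+4}}G\,.
\end{equation}
Each ``$f$-graph'' $G$ is a monomial in the $x_{ab}^2$ with simple poles
and conformal weight four at every point. For $\ell\ge2$ its denominator
is a planar graph. In the light-like limit,
$x_{12}^2x_{23}^2x_{34}^2x_{41}^2x_{13}^4x_{24}^4f^{(L)}$ equals $I^{(L)}$
plus products of lower-loop integrands.

We use two known relations between loop orders. Let $f|_{ab,cd,\ldots}$
denote the coefficient of $1/(x_{ab}^2x_{cd}^2\cdots)$ in $f$, and let
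$\R f$ be $f|_{00'}$ evaluated at $x_{0'}=x_0$. Thus $\R$ contracts an
edge. The cusp rule~\cite{Cusp} and the triangle rule~\cite{BHT} read
\begin{align}
f^{(\ell)}\big|_{12,23,34,41,24}&=2x_{13}^2\,f^{(\ell-1)}\big|_{12,23}
\quad (x_4=x_2)\,,\label{CuspRule}\\
f^{(\ell)}\big|_{12,23,31}&=6\,\R f^{(\ell-1)}
\quad (x_{1,2,3}=x_0)\,.\label{TriangleRule}
\end{align}
Both are graphical rules, so they hold with the $x_{ab}^2$ treated as
independent variables.

The leading divergence comes from small external momenta,
$x_{1,2,3,4}\to x_0$. Products of lower-loop integrands carry a factor
$s^2t^2$ and can be dropped. By \eqn{CuspRule}, the coefficient of
$x_{13}^2x_{24}^2$ in $I^{(L)}$ vanishes at $x_2=x_4$ and at $x_1=x_3$.
At the order we need, it therefore integrates to a multiple of
$x_{13}\cdot x_{24}=0$. The coefficient of $x_{13}^4x_{24}^2$ at
$x_4=x_2$ is $2f^{(L-1)}|_{12,23,31}$, again by \eqn{CuspRule}, and
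\eqn{TriangleRule} turns this into $12\,\R f^{(L-2)}$. Adding the
$s\leftrightarrow t$ term and using $u=-s-t$, we find for every $L\ge3$
\begin{equation}
A_4^{(L)}\Big|_{\rm div}=(-g^2N_c)^L\,stuA_4^\tree\;
\frac{12}{L!}\,V\big[\R f^{(L-2)}\big]\,.
\label{AllLoop}
\end{equation}
Here $V[F]$ is the overall UV pole, in $D=4+6/L-2\epsilon$, of the vacuum
integral of $F$ over all points but one, with measure $d^Dx/(2\pi)^D$.
It does not depend on which point is held fixed.

A third loop order can be removed. For an $f$-graph $G$ containing the
point $x_0$, let $n_a$ be the power of $1/x_{0a}^2$ in $G$, so that
numerators have $n_a<0$ and $\sum_an_a=4$. Define
\begin{equation}
G^{ab}=\frac{x_{ab}^2}{x_{0a}^2x_{0b}^2}\,G\,,\qquad
C_0\,G=\sum_{a<b}n_an_b\,G^{ab}\,.
\end{equation}
We claim that for $\ell\le4$,
\begin{equation}
\R f^{(\ell+1)}=2\,C_0f^{(\ell)}\,.
\label{EdgeRule}
\end{equation}
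The terms with at least two double poles $1/(x_{0a}^4x_{0b}^4)$ agree at
every $\ell$, because their equality is \eqn{CuspRule}. The remaining
terms arise on the left from edges that lie in fewer than two triangles,
and on the right from pairs with $n_an_b<0$. It suffices to compare them
up to relabeling. We weight each graph by $c_G/|{\rm Aut}\,G|$ and sum
over its edges on the left and over its vertices on the right. The factor
of 2 accounts for the two orientations of an edge.

For $\ell\le2$ there are no such terms. For $\ell=3$ both sides give the
same graph, with weight $-8/16$ on the left and $-10/20$ on the right.
For $\ell=4$ we need the three four-loop $f$-graphs~\cite{EHKS,BHT}.
From now on, labels refer to the vertices of these graphs:
\begin{align}
G_3&=\prod_{k\in{\bf Z}_8}\frac{1}{x_{k,k+1}^2x_{k,k+2}^2}\,,\qquad
G_1=\frac{x_{05}^2x_{14}^2}{x_{04}^2x_{15}^2}\,G_3\,,\nonumber\\
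G_2&=x_{NS}^4\prod_{r\in{\bf Z}_6}\frac{1}{x_{Nr}^2x_{Sr}^2x_{r,r+1}^2}\,.
\end{align}
The weights of $G_1,G_2,G_3$ are $\frac18,\frac1{24},-\frac1{16}$. In
$G_2^{ab}$ we take $N$ to be the point $0$. The four five-valent vertices
of $G_1$ and the two apexes of $G_2$ contribute to the right side
\begin{equation}
-\,G_1^{15}-\tfrac12G_1^{25}-G_1^{56}-G_2^{rS}\,.
\label{Remainder}
\end{equation}
Four of the seven five-loop $f$-graphs~\cite{EHKS} are triangulations and
contribute no remaining terms. The other three are
\begin{align}
G_4&=\frac{x_{01}^2x_{27}^2\,G_3}{x_{08}^2x_{18}^2x_{28}^2x_{78}^2}\,,\qquad
G_5=\frac{x_{04}^2x_{26}^2\,G_3}{x_{08}^2x_{28}^2x_{48}^2x_{68}^2}\,,\nonumber\\
G_6&=\frac{x_{02}^2x_{46}^2\,G_3}{x_{08}^2x_{28}^2x_{48}^2x_{68}^2}\,,
\end{align}
with weights $-\frac12,-\frac18,\frac1{12}$. The relevant edges are those
on square faces. In $G_4$, contracting $02$, $06$, $46$ and $24$ gives
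$G_3^{24}$, $G_1^{15}$, $G_1^{56}$ and $G_2^{rS}$, respectively, and each
occurs twice by symmetry. The four such edges of $G_5$ each give
$G_1^{25}$, and the twelve of $G_6$ each give $G_3^{24}$. The $G_3^{24}$
terms cancel and the rest is \eqn{Remainder}, which proves
\eqn{EdgeRule}.

Next we use consistency relations between vacuum integrals, of the kind
employed in refs.~\cite{FiveLoop,SixLoop}. The total derivative
$\partial_{x_0}\!\cdot(x_{0a}\,G/x_{0a}^2)$ has no UV pole. Hence, for any
vertex $a\ne0$,
\begin{equation}
\sum_{b\ne a}n_b\,V[G^{ab}]=(6-D)\,V\Big[\frac{G}{x_{0a}^2}\Big]
+\sum_bn_b\,V\Big[\frac{G}{x_{0b}^2}\Big]\,.
\label{IBP}
\end{equation}
Multiplying by $n_a$ and summing over $a$ gives
$2V[C_0G]=(10-D)\sum_bn_bV[G/x_{0b}^2]$. We insert this and
\eqn{EdgeRule} into \eqn{AllLoop}, and average over the choice of $x_0$
among the $L+1$ vertices. For $4\le L\le7$ the result is
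\begin{align}
A_4^{(L)}\Big|_{\rm div}={}&24\,(10-D)\,(-g^2N_c)^L\,stuA_4^\tree\nonumber\\
&\times\sum_G\frac{c_G}{|{\rm Aut}\,G|}\,
V\Big[-\sum_{a<b}\frac{\partial G}{\partial x_{ab}^2}\Big]\,,
\label{Master}
\end{align}
where $G$ runs over the $f$-graphs with $L-3$ loops. Each term either
squares one propagator or removes one numerator factor. Symmetry factors
were already seen to control vacuum coefficients in ref.~\cite{Patterns}.

Known results provide two checks. At five loops $G$ is the octahedron,
dual to the cube, with 12 edges and 48 automorphisms. The coefficient is
$24\cdot\frac{24}{5}\cdot\frac{12}{48}=\frac{144}{5}$, in agreement with
ref.~\cite{FiveLoop}. At six loops $G$ is the pentagonal bipyramid with
numerator $x_{NS}^2$ and 20 automorphisms. The factor multiplying
$(g^2N_c)^6stuA_4^\tree$ is then
\begin{equation}
6\,V\Big[\Big(\frac{10}{x_{Nr}^2}+\frac{5}{x_{r,r+1}^2}
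-\frac{1}{x_{NS}^2}\Big)G\Big]\,,
\label{Six}
\end{equation}
with the same coefficients as eq.~(3.10) of ref.~\cite{SixLoop}. The
unreduced form $24\,C_0f^{(3)}/6!$ likewise gives the coefficients
$6\times(1,1,2,4,2,-2)$ of eq.~(3.3) there.

At seven loops, $D=34/7$, we write
\[
a_{ij}=V\Big[\frac{G_1}{x_{ij}^2}\Big],\quad
b_{ij}=V\Big[\frac{G_2}{x_{ij}^2}\Big],\quad
c_{ij}=V\Big[\frac{G_3}{x_{ij}^2}\Big],
\]
and $r'=r+1$. The edges of $G_1$ fall into the orbits $\{01,04,15,45\}$,
$\{02,17,35,46\}$, $\{23,67\}$, and the eight others, represented by $12$.
Eq.~(\ref{Master}) becomes
\begin{align}
A_4^{(7)}\Big|_{\rm div}={}&-\frac{216}{7}\,(g^2N_c)^7\,stuA_4^\tree\;\J\,,
\label{Seven}\\
\J={}&2a_{01}+2a_{02}+4a_{12}+a_{23}-a_{05}\nonumber\\
&+2b_{Nr}+b_{rr'}-\tfrac13b_{NS}-2c_{01}-2c_{02}\,.\nonumber
\end{align}
These integrals have no subdivergences. In each of them, a cluster of $k$
points contains a net number of propagators that is at most $2k-2$ for
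$k\le6$, and at most 13 for $k=7$. This is less than $(k-1)D/2$. The
auxiliary integrals $V[G^{ab}]$ converge as well, since
$x_{ab}^2\le2x_{0a}^2+2x_{0b}^2$.

We now prove that $\J>0$. Some care is required, because a
loop-momentum measure of noninteger dimension is not positive in general.
We therefore work mainly with Schwinger parameters $\alpha_{ij}$, viewed
as the conductances of an electrical network. Up to a positive constant,
$V[F]$ is the integral over the simplex $\sum\alpha=1$ of
\[
\prod\frac{\alpha_{ij}^{\nu_{ij}-1}}{\Gamma(\nu_{ij})}\;
U^{-D/2}\,\langle\,\text{numerator of }F\,\rangle\,.
\]
Here $\nu_{ij}$ are the propagator powers, $U$ is the spanning-tree
polynomial, and the average has Gaussian weight
$\exp(-\sum\alpha_{ij}x_{ij}^2)$. Squaring a propagator inserts a factor
$\alpha_{ij}$. If $R_{ij}$ is the effective resistance, Wick's theorem
gives
\begin{align}
\langle x_{ij}^2\rangle&=\tfrac D2R_{ij}\,,\qquad
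\langle x_{ij}^4\rangle=\tfrac D2\big(\tfrac D2+1\big)R_{ij}^2\,,\nonumber\\
\langle x_{ij}^2x_{kl}^2\rangle&\ge\langle x_{ij}^2\rangle\langle x_{kl}^2\rangle\,.
\end{align}
In particular, all the integrals in \eqn{Seven} are positive.

Resistances obey the triangle inequality~\cite{KleinRandic}. They also
obey the Nash-Williams bound~\cite{NashWilliams}: if $i$ and $j$ are not
adjacent, and $W_i$ is the total conductance at $i$, then
\begin{equation}
R_{ij}\ge\frac1{W_i}+\frac1{W_j}\ge\frac{4}{W_i+W_j}\,.
\label{NW}
\end{equation}
This alone settles six loops. Applied to the two apexes in $D=5$, it gives
$V[G/x_{NS}^2]\le V[G/x_{Nr}^2]$, so \eqn{Six} is strictly positive.

At seven loops, let $T=2a_{01}+a_{02}+2a_{12}$ be the sum over squared
propagators at vertex $0$ of $G_1$, or equally at vertex $5$. Applying
\eqn{NW} to the pairs $05$ and $NS$ gives $2T\ge2D\,a_{05}$ and
$12b_{Nr}\ge4(\frac D2+1)b_{NS}$. Let $G_0=G_3/(x_{04}^2x_{15}^2)$ be the
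denominator part of $G_1$. Then $a_{05}=V[G_0x_{14}^2]$ and
$c_{04}=V[G_0x_{15}^2]=V[G_0x_{45}^2]$, and we may use
$R_{14}\le R_{15}+R_{45}$. Together,
\begin{equation}
a_{05}\le\tfrac7{34}\,T\,,\qquad b_{NS}\le\tfrac78\,b_{Nr}\,,\qquad
a_{05}\le2c_{04}\,.
\label{Easy}
\end{equation}
The difficult terms are $c_{01}$ and $c_{02}$, which come from the
$f$-graph with negative coefficient. We bound them in two independent
ways.

The first bound starts from \eqn{IBP}, with $a=4$ for $G_3$ and $a=5$ for
$G_1$:
\begin{align}
2c_{01}+2c_{02}&=2V[G_3^{14}]+2V[G_3^{24}]-\tfrac87c_{04}\,,\nonumber\\
T+\tfrac17a_{05}&=2V[G_1^{15}]+V[G_1^{25}]+2V[G_1^{56}]\,.
\label{TwoIBP}
\end{align}
Since $G_3^{14}=G_1^{15}$, the second line shows that
$2V[G_3^{14}]\le T+\frac17a_{05}$.

To bound $V[G_3^{24}]$, invert all points about $x_0$. The seven other
points have weight four, so each becomes joined to $x_0$ by a propagator
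of power $D-4=6/7$. There is no numerator, and the remaining edges are
\[
35,\;34,\;45,\;13,\;23,\;56,\;57,\;12,\;17,\;67,\;46\,.
\]
We claim that replacing the edges $56,57$ by $36,37$ cannot decrease the
integral. This move is a Kelmans transformation~\cite{Kelmans}, and our
argument is modeled on Griffiths' inequality for
ferromagnets~\cite{Griffiths}. For $w\ne3,5$, set
$\bar\alpha_w=\alpha_{w3}+\alpha_{w5}$ and $h_w=\alpha_{w3}-\alpha_{w5}$.
Let $M$ be the weighted Laplacian with rows and columns $3$ and $5$
deleted. It does not depend on $h$, and $M^{-1}$ has nonnegative entries.
Since $U/\det M$ is the effective conductance between $3$ and $5$,
\begin{equation}
U=\det M\,\Big(\alpha_{35}+\tfrac14\sum_w\bar\alpha_w
-\tfrac14h^TM^{-1}h\Big)\,.
\end{equation}
Thus $U^{-D/2}$ is a power series in the $h_w$ with nonnegative
coefficients. It converges absolutely, because the values $|h_w|$ also
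describe a connected network. The common neighbors $0$ and $4$ are joined
to $3$ and $5$ with equal powers, so we may average over the signs of
$h_0$ and $h_4$. What remains is a series with nonnegative coefficients in
$h_w=\pm\bar\alpha_w$, $w=1,2,6,7$. The original graph has signs
$(+,+,-,-)$ and the new one has $(+,+,+,+)$, which proves the claim.

In the new graph, vertex $3$ is joined to every point of the path
$2,1,7,6,4,5$. Inverting back gives $G_2^{rr'}$, with $N=0$, $S=3$ and
$\{r,r'\}=\{2,5\}$. Now write
$x_{rr'}^2=x_{0r}^2+x_{0r'}^2-2x_{0r}\cdot x_{0r'}$. Every Wick
contraction in $\langle x_{0r}\cdot x_{0r'}\,x_{0S}^4\rangle$ is an entry
of the inverse Laplacian grounded at $0$, and so is nonnegative. Therefore
$V[G_3^{24}]\le V[G_2^{rr'}]\le2b_{Nr}$. With eqs.~(\ref{Easy}) and
(\ref{TwoIBP}), the first bound is
\begin{equation}
2c_{01}+2c_{02}\le T+4b_{Nr}-\tfrac37a_{05}\,.
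\label{First}
\end{equation}

The second bound follows from an inequality between integrands. Let
$G_3'=G_3\,x_{01}^2x_{45}^2/(x_{04}^2x_{15}^2)$, which is $G_3$ relabeled
by the permutation $(14)(67)$. In $G_1$, $G_3$ and $G_3'$, the points
$x_3$ and $x_6$ enter only through the same two one-loop boxes, with
corners $\{1,2,4,5\}$ and $\{0,4,5,7\}$. These integrate to positive
functions. The other six points span five relative vectors, which are
integrated over positive definite Gram matrices with measure proportional
to $\det^{(D-6)/2}$~\cite{Muirhead}. For $D>4$ this measure is positive
and locally integrable. Any inequality valid for six points in
${\bf R}^5$ may therefore be integrated.

Define
\begin{align}
z&=\frac{|x_{25}||x_{47}|}{|x_{24}||x_{57}|}\,,&
\xi&=\frac{x_{27}^2x_{45}^2}{|x_{24}||x_{25}||x_{47}||x_{57}|}\,,\nonumber\\
w&=\frac{|x_{15}||x_{04}|}{|x_{14}||x_{05}|}\,,&
\eta&=\frac{x_{01}^2x_{45}^2}{|x_{04}||x_{05}||x_{14}||x_{15}|}\,.
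\end{align}
Then $G_3=K\xi z$, $G_1=K\xi z/w^2$ and $G_3'=K\xi\eta z/w$, where $K$ is
the product of the two boxes divided by
$x_{01}^2x_{02}^2x_{17}^2x_{27}^2x_{12}^2x_{07}^2x_{45}^4$. The
permutations $(45)$ and $(12)(07)$ generate a group of order four that
leaves $K$ invariant. The first sends $(z,w)$ to $(1/z,1/w)$. The second
exchanges $(z,\xi)$ with $(w,\eta)$. The sum of $6G_1-2G_3-G_3'$ over this
group is $2K$ times
\begin{align}
&\xi\Big(\frac{3z}{w^2}+\frac{3w^2}{z}-z-\frac1z\Big)
+\eta\Big(\frac{3w}{z^2}+\frac{3z^2}{w}-w-\frac1w\Big)\nonumber\\
&\qquad-\xi\eta\Big(\frac zw+\frac wz\Big)\,.
\label{Bilinear}
\end{align}
Ptolemy's inequality confines $\xi$ between $(1-z)^2/z$ and $(1+z)^2/z$,
and similarly for $\eta$. Expression (\ref{Bilinear}) is affine in each of
$\xi$ and $\eta$, so it is smallest at a corner of this rectangle. There
it equals $\Phi(\pm z,\pm w)/(z^2w^2)$, with
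\begin{align}
\Phi(z,w)={}&(1+z)^2(3z^2+3w^4-w^2-z^2w^2)\nonumber\\
&+(1+w)^2(3w^2+3z^4-z^2-z^2w^2)\nonumber\\
&-(1+z)^2(1+w)^2(z^2+w^2)\nonumber\\
={}&d^2(2e+m)^2+d^4+2p\,(m^2-e^2)\,,
\end{align}
where $d=z-w$, $e=z+w$, $p=zw$ and $m=1+p$.

The polynomial $\Phi$ is nonnegative for all real $z,w$. For $p\ge0$ this
is evident unless $|e|>m$. In that case $(2e+m)^2\ge e^2\ge4p$ and
$d^2\ge e^2-m^2$, so $\Phi\ge2p(e^2-m^2)$. For $p<0$, substituting
$d^2=e^2+4|p|$ gives
\[
\Phi=e^2\big[(2e+m)^2+e^2\big]+16p^2+2|p|(13e^2+8em+m^2)\,.
\]
The square bracket is at least $m^2/5$, so the first two terms sum to at
least $8|p\,em|/\sqrt5$. Hence
$\Phi\ge2|p|\,[13e^2-(8-4/\sqrt5)|em|+m^2]$, which is nonnegative because
$(8-4/\sqrt5)^2<52$.

The three factors $1/x_{45}^2$, $1/x_{02}^2+1/x_{17}^2$ and $1/x_{12}^2$
are positive and invariant under the group. We multiply
$6G_1-2G_3-G_3'$ by each in turn and integrate. Relabeling $G_3'$ back to
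$G_3$, we obtain
\begin{equation}
6a_{01}\ge2c_{01}+c_{04}\,,\quad 2a_{02}\ge c_{02}\,,\quad
6a_{12}\ge2c_{01}+c_{02}\,.
\label{Second}
\end{equation}

It remains to combine the two bounds. In $\J$, we apply \eqn{First} to a
fraction $5/12$ of the term $2c_{01}+2c_{02}$, and eliminate $b_{NS}$ with
\eqn{Easy}:
\begin{align}
\J\ge{}&a_{23}+b_{rr'}+\tfrac1{24}b_{Nr}+2a_{01}+2a_{02}+4a_{12}\nonumber\\
&-\tfrac5{12}T-\tfrac{23}{28}a_{05}-\tfrac76(c_{01}+c_{02})\,.
\end{align}
By \eqn{Easy},
$\frac5{12}T+\frac{23}{28}a_{05}\le\frac{239}{408}T<\frac35T$. Subtracting
$\frac35T$ from $2a_{01}+2a_{02}+4a_{12}$ leaves
\[
\tfrac45a_{01}+\tfrac75(a_{02}+2a_{12})\ge\tfrac65c_{01}+\tfrac76c_{02}\,,
\]
where we used \eqn{Second}. This outweighs the last negative term, and so
\begin{equation}
\J>a_{23}+b_{rr'}>0\,.
\label{Final}
\end{equation}
The planar seven-loop amplitude thus has a simple pole at $D=34/7$. Its
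sign continues the alternation seen at lower orders. For gauge group
$SU(N_c)$, the full single-trace coefficient is a polynomial in $N_c$
whose leading term is \eqn{Seven}. Subleading-color terms could therefore
cancel the divergence for at most finitely many $N_c$.

In summary, the bound (\ref{Bound}) is saturated at seven loops, with the
divergence given by \eqn{Seven}. We have not evaluated $\J$ numerically or
computed its nonplanar corrections, and saturation for $L\ge8$ remains
open. Eq.~(\ref{AllLoop}) supplies the vacuum integrand through at least
fourteen loops from existing data, provided the $f$-graphs continue to
describe the amplitude in $D$ dimensions. Eq.~(\ref{EdgeRule}) is proved
here only for $\ell\le4$. On functions of weight four, $-4C_0$ is the
Laplacian in ten dimensions, which suggests a connection to the symmetry
proposed in ref.~\cite{TenD}. We conjecture that \eqn{EdgeRule}, and with
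it \eqn{Master}, holds at all orders. The eight-loop divergence would then
be determined by the seven five-loop $f$-graphs.

\end{document}
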